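\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\text{\normalfont\scshape Opt}\xspace}
\newcommand{\alg}{\text{\normalfont\scshape Stagger}\xspace}

\title{A Randomized $15/7$-Competitive Algorithm\\ for Open Online TSP in General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The open online traveling salesperson problem asks a unit-speed server to visit points that are revealed over time and to finish as early as possible, at any location.
No algorithm, even a randomized one, is better than $2$-competitive in general metric spaces, and the best published upper bound has been $1+\sqrt2\approx 2.414$ for two decades.
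We give a randomized algorithm with competitive ratio exactly $15/7\approx 2.143$, which closes almost two thirds of this gap.
The same guarantee holds for preemptive open online dial-a-ride with any capacity, where the best published bound is $2.457$.
\end{abstract}

\section{Introduction}

We consider online routing in a metric space $(M,d)$ with an origin $O$.
As usual, any two points are joined by a shortest path, and the server may turn around anywhere.
The server starts at $O$ at time $0$ and has maximum speed $1$.
A request $r=(t_r,a_r,b_r)$ becomes known at its release time $t_r$.
It asks for an object to be picked up at the source $a_r$, at time $t_r$ or later, and brought to the destination $b_r$.
This is the \emph{online dial-a-ride problem}.
The server has a finite or infinite capacity, and we allow \emph{preemption}: objects may be put down and collected again.
The \emph{online traveling salesperson problem (TSP)} is the case where $a_r=b_r$ and a visit serves the request.
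We minimize the time at which the last request is served.
No return to $O$ is required, which makes the problem \emph{open} rather than \emph{closed}.

Balig\'acs, Disser and Thelen~\cite{BDT} recently narrowed the deterministic competitive ratio of open online TSP on the half-line to $[1.646,1.75]$, and the line is completely understood~\cite{Bjelde}.
The principal case, that of general metric spaces, has proved more resistant.
Its best published upper bound is still $1+\sqrt2$~\cite{Lipmann,BS}.

A randomized algorithm is \emph{$\rho$-competitive} if, on every finite request sequence fixed in advance, its expected completion time is at most $\rho$ times the offline optimum.
Like the algorithms behind the earlier bounds, ours has access to optimal offline schedules, which we assume to exist (for TSP they always do).
Ties between them are broken in a fixed way.

We write $|x|=d(O,x)$.
We may assume $t_r\ge|a_r|$, since ignoring $r$ until time $|a_r|$ leaves the optimum unchanged.
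A \emph{schedule} is an offline solution that starts at $O$ at time $0$ and respects release times, and its \emph{length} is its completion time.
We write $\OPT(t)$ for the optimal length for the requests released by time $t$.
This function is nondecreasing, and $\OPT(t)\ge t$ whenever $t$ is a release time.

\paragraph*{Our results}
We introduce the algorithm \alg.
It waits until about time $\OPT(t)$ and then follows an optimal schedule, choosing between two start times by a biased coin.

\begin{theorem}\label{thm:main}
In every metric space as above and for every capacity, \alg is $15/7$-competitive for preemptive open online dial-a-ride, and hence for open online TSP.
This analysis is tight.
Moreover, for every outcome of the coins, the completion time is at most $7/3$ times the optimum.
\end{theorem}

For infinite capacity, the theorem also holds without preemption, because objects can simply stay on board.

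The proof rests on a parameter of a schedule that we call its \emph{lead}.
The lead identifies the moment at which a new request hurts the server most, and the two start times are spaced so that no request hits both at that moment.
The main difficulty is that the adversary can interrupt many times, and that the server may have to restart far from the origin.
We show that these losses do not accumulate.

We do not determine the optimal randomized ratio, which now lies in $[2,15/7]$.
Non-preemptive dial-a-ride with finite capacity is not covered either.

\paragraph*{Related work}
Online TSP was introduced by Ausiello et al.~\cite{Ausiello}, who gave a $2.5$-competitive algorithm for the open problem in general metric spaces.
The bound $1+\sqrt2$ is due to Lipmann~\cite{Lipmann} and to Bonifaci and Stougie~\cite{BS}.
Bjelde et al.~\cite{Bjelde} proved that the deterministic ratio on the line is about $2.04$, and obtained $1+\sqrt2$ for preemptive dial-a-ride on the line.
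For dial-a-ride in general metric spaces, with or without preemption, the algorithm \textsc{Lazy} achieves $2.457$~\cite{BDMW,BDSW}.
The closed problems have deterministic ratio $2$~\cite{Ausiello,AKR}.
Randomized algorithms were studied by Krumke~\cite{Krumke} for dial-a-ride, and by Chen et al.~\cite{Chen}, who obtained the optimal ratio $3/2$ for closed TSP on the line.

Several of our ingredients come from this literature.
Waiting in proportion to the optimum, and reacting to a request either by turning back or by ignoring it for now, are standard~\cite{Ausiello,AKR,Lipmann,BDMW}.
Random waiting appears in~\cite{Krumke}.
The first two terms in our definition of the lead follow the analysis of \textsc{Lazy}~\cite{BDSW}, which compares the last points of the online and offline schedules.

\section{Warm-up: the cost of one interruption}

We start with the folklore lower bound.

\begin{observation}
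No randomized algorithm for open online TSP on the line is better than $2$-competitive.
\end{observation}
\begin{proof}
At time $1$, release a request at a uniformly random point of $\{-1,1\}$.
The optimum is $1$, and the expected distance from the server to the request is at least $1$.
\end{proof}

A \emph{task} is a pair $(R,x)$, where $R$ is a nonempty set of released requests and $x$ is $O$ or the destination of a released request.
A schedule \emph{completes} the task once it has served $R$ and visited $x$.
In particular, every schedule for all released requests completes it.
The \emph{terminals} of the task are $x$ and the destinations of $R$.
At the moment of completion, a schedule is at a terminal.

\begin{definition}
Let $P$ be an optimal schedule for a task $(R,x)$, with length $L$ and endpoint $e$.
Its \emph{lead} $\theta$ and its \emph{height} $H$ are
\[
\theta=\max\Bigl\{|e|,\ \ L-\max_{w\text{ terminal}}d(e,w),\ \ \max_{r\in R}\bigl(t_r-d(e,a_r)\bigr)\Bigr\},
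\qquad H=\frac{L-\theta}{2}.
\]
\end{definition}

\begin{lemma}\label{lem:lead}
The following hold.
\begin{enumerate}[label=\roman*)]
\item $L=\theta+2H$ and $0\le H\le\theta$. In particular, $H\le L/3$.
\item If $P$ picks up $r\in R$ at its source at time $\tau$, then $2H\le(L-t_r)+(L-\tau)$. In particular, $H\le L-t_r$.
\item Every schedule that completes the task is, at some time $\tau$ not exceeding its length, at a point $w$ with $d(e,w)\le\min\{\tau-\theta,\,2H\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Clearly $\theta\le L$.
Every terminal $w$ is visited by $P$, so $d(e,w)\le L-|w|$.
Also $d(e,w)\le|e|+|w|$, and thus $d(e,w)\le(L+|e|)/2$.
Hence $\theta\ge\max\{|e|,(L-|e|)/2\}\ge L/3$.

ii) We have $\theta\ge t_r-d(e,a_r)\ge t_r-(L-\tau)$ and $\tau\ge t_r$.

iii) If the first term attains the maximum defining $\theta$, take a visit to $w=e$.
For the second term, take the moment $\tau\ge L$ at which the task is completed.
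For the third, take the pickup of the maximizing request $r$, so that $\tau\ge t_r$.
In each case $d(e,w)\le\min\{\tau,L\}-\theta$.
\end{proof}

The following calculation motivates the algorithm and is not used in the proofs.
Suppose that the server starts $P$ at time $s\ge L$.
At time $t=s+v$, one more point is requested, and the optimum visits it at time $t$, after everything else.
If the server turns back and then follows the optimum, it finishes by time $2t+v$.
If it completes $P$ first, it finishes by time $s+L+(t-\theta)=2t+2H-v$, by Lemma~\ref{lem:lead}~iii).
So it exceeds twice the optimum by at most
\[
T(v)=\max\bigl\{0,\min\{v,\,2H-v\}\bigr\}.
\]
Now let the server start at time $s$ with probability $m$, and at time $s+H$ otherwise.
A request at time $s+H$ causes an expected loss of $mH$.
If no request comes, the expected loss from the later start is $(1-m)H$.
In the extreme case $s=L=3H$, these losses are fractions $m/4$ and $(1-m)/3$ of the optimum.
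Both equal $1/7$ for $m=4/7$.

\section{A randomized algorithm for general metric spaces}

\subsection{The algorithm \alg}

The algorithm works in \emph{rounds}.
When a round begins, the server is empty and stands at a point $x$, its \emph{anchor}.
It maintains a set $U$ of released requests with the following properties.
\begin{enumerate}[label=(I\arabic*)]
\item $U$ contains the most recent request and all unserved requests. The objects of unserved requests lie at their sources.
\item The anchor is $O$ or the destination of a released request. For all $r\in U$, we have $|x|\le t_r$ and $d(x,a_r)\le t_r$.
\end{enumerate}
The set $U$ may contain served requests.
We plan as if they were unserved and skip their loading operations.
The first round begins at the first release time, with $x=O$.

Consider a schedule that completes the task $(U,x)$.
Let $p$ be the time and $z$ the position of its first pickup from $U$.
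Its \emph{advance} is $A=p-d(x,z)$, which is nonnegative by (I2).
We call the schedule \emph{direct} if $A\ge|x|$, and \emph{indirect} otherwise.
A round that begins at time $G$ proceeds as follows.

\begin{enumerate}
\item \textbf{Plan.}
Let $P$ be an optimal schedule for the task consisting of all released requests and $O$.
If $P$ is indirect, replace it by an optimal schedule for $(U,x)$.
The result is the \emph{plan} of the round, and $L,e,\theta,H,p,z,A$ refer to it.
The \emph{route} $\pi$ stays at $x$ until time $A$, follows a shortest path to $z$ during $[A,p]$, agrees with $P$ during $[p,L]$, and then stays at $e$.
It handles the objects of $U$ as $P$ does.

\item \textbf{Start.}
Set
\[
s=\max\{\OPT(G),\,G-A\},\qquad m=\min\Bigl\{1,\frac{s+H}{7H}\Bigr\},
\]
with $m=1$ if $H=0$.
Let $s_1=s$ and $s_2=s+H$.
Draw the \emph{outcome} $j=1$ with probability $m$, and $j=2$ otherwise.
Move so as to be at $\pi(v)$ at time $s_j+v$.
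This is possible because $s_j+A\ge G$.

\item \textbf{Interruption.}
Let $t$ be the first release time after $G$, if there is one, and let $v=t-s_j$.
\begin{itemize}
\item If $v\le\max\{H,A\}$, \emph{retreat}: run $\pi$ backwards and reverse its loading operations. This takes time $\max\{0,v-A\}$. The next anchor is $x$, and $U$ is kept.
\item Otherwise, \emph{continue} until time $\max\{t,s_j+L\}$. The next anchor is $e$, and $U$ is emptied.
\end{itemize}
In both cases, requests released at time $t$ or later are added to $U$.
The next round begins when the movement ends, unless Step~4 intervenes.

\item \textbf{Alarm.}
A request $r$ with $t_r\ge t$ \emph{spoils} a point $q$ if $d(q,a_r)>t_r$.
Suppose that the next anchor is spoiled before or at the end of the movement in Step~3.
At the first such moment, head for $O$ by the faster of two options:
finish the route and go to $O$, or reverse whatever part of the route after time $p$ is still in effect and go to $O$.
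On arrival, begin the next round with anchor $O$ and with all released requests in $U$.
\end{enumerate}

Properties (I1) and (I2) are preserved.
Indeed, a server that continues has $|e|\le L\le s<t$, Step~4 enforces the condition on $d(x,a_r)$, and $O$ is never spoiled.

\begin{observation}\label{obs:plan}
In every round, the following hold.
\begin{enumerate}[label=\roman*)]
\item $s\ge L=\theta+2H\ge3H$ and $m\ge4/7$.
\item If $x=O$, the plan is the optimal schedule for all released requests.
\item An indirect schedule of length $L$ satisfies $d(x,z)\le L-p$, and hence $A\ge2p-L$.
\item If the plan is indirect, then $|x|\le p\le\theta$.
\end{enumerate}
\end{observation}
\begin{proof}
Part i) follows from $L\le\OPT(G)$, and ii) from $A\ge0$.
A schedule that visits $x$ by time $p$ is direct.
So an indirect schedule visits $x$ after time $p$, which gives iii).
An indirect plan belongs to the task $(U,x)$ and visits all its terminals during $[p,L]$.
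They are thus within distance $L-p$ of $e$, and so $\theta\ge p$.
Finally, $p\ge|x|$ by (I2).
\end{proof}

\subsection{Upper bound for the competitive ratio of \alg}

Fix a request sequence, and let $\ell$ be its optimal length.
The \emph{last round} is the one that is not interrupted, and we mark its quantities with a prime.
Define
\[
X=s'-\ell\ge0,\qquad Z=\max\Bigl\{X,\ \frac{6(X+H')-\ell}{7}\Bigr\}.
\]
Given the state at the beginning of the last round, the expected completion time is at most
\begin{equation}\label{eq:final}
s'+(1-m')H'+L'\le 2\ell+X+\max\Bigl\{0,\frac{6H'-\ell-X}{7}\Bigr\}=2\ell+Z.
\end{equation}
Our goal is therefore to prove $\mathbb E[Z]\le\ell/7$.

Unprimed symbols refer to a round that is interrupted at time $t$.
We write
\[
g=\ell-t,\qquad Y_j=T(t-s_j)\le H.
\]
By (I1) and Lemma~\ref{lem:lead}~ii),
\begin{equation}\label{eq:height}
H'\le\ell-t_r\qquad\text{for every request }r.
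\end{equation}

We first bound the time needed to reach the origin.
We then show that a request that causes an alarm also forces the optimum to be large.

\begin{lemma}\label{lem:home}
Suppose that an alarm occurs while the server is at $\pi(u)$, where $A\le u\le L$.
The time it needs to reach $O$ is at most
\begin{enumerate}[label=\roman*)]
\item $\min\{u,\,L-u+|e|\}$ if the plan is direct or $u\ge p$,
\item $\theta+\min\{|x|/2,\,H\}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Finishing the route and going to $O$ takes time $L-u+|e|$.
If $u\ge p$, the other option takes time $u-p+|z|\le u$.
If $u<p$, the server is empty and on a shortest path from $x$ to $z$, so the other option takes time $|\pi(u)|$.
For a direct plan, $|\pi(u)|\le|x|+u-A\le u$.
For an indirect plan, Observation~\ref{obs:plan} gives
\[
2|\pi(u)|\le|x|+d(x,z)+|z|\le|x|+\min\{2p,L\}\le\min\{|x|+2\theta,\ 2\theta+2H\}.\qedhere
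\]
\end{proof}

\begin{lemma}\label{lem:spoil}
Let $Q$ be a schedule that serves all requests released by time $t_r$.
\begin{enumerate}[label=\roman*)]
\item If $r$ spoils $x$, then $Q$ picks up $r$ after time $t_r+|x|$ or has length greater than $2t_r$.
Consequently, $\OPT(t_r)>t_r+|x|$.
\item If $r$ spoils $e$, then $Q$ picks up $r$ after time $t_r+\theta$ or has length greater than $2t_r-2H$.
Consequently, if $t\ge s$, then $\OPT(t_r)>t_r+\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau_r\ge t_r$ be the time of the pickup at $a_r$.
For ii), take $\tau$ and $w$ from Lemma~\ref{lem:lead}~iii).
If $\tau\le\tau_r$, then $t_r<d(e,a_r)\le(\tau-\theta)+(\tau_r-\tau)=\tau_r-\theta$.
Otherwise, $t_r<d(e,a_r)\le2H+\tau-t_r$.
The consequence follows from $t_r\ge s\ge\theta+2H$.
For i), apply the same argument to a visit to $x$, which occurs at a time $\tau\ge|x|$, and use $t_r\ge|x|$.
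\end{proof}

The next lemma lists the ways in which the last round can start late.
In cases (b) and (c), the delay caused by an alarm comes with a smaller height $H'$.

\begin{lemma}\label{lem:types}
Suppose that the outcome is $j$, that the next round is the last one, and that $X>0$.
Then $t>s_j$ and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $X\le Y_j-g$.
\item The plan is indirect, $x$ is spoiled, the last anchor is $O$, and
\[
g>|x|,\qquad X\le Y_j-g+|x|,\qquad X\le\theta-|x|/2,\qquad H'\le g-|x|/2.
\]
\item We have $t>s_j+H$, the point $e$ is first spoiled at some time $t_e$, and the last anchor is $O$.
With $h=\ell-t_e-\theta>0$ and $u=t_e-s_j$,
\[
X\le B-h,\qquad H'\le h+\theta/2,
\]
where $B=\min\{\theta/2,H\}$ or $B=\min\{u-\theta,L-u\}$. In both cases $B\le H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X>0$, we have $X=G'-A'-\ell\le G'-\ell$, and in particular $G'>\ell$.
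Let $v=t-s_j$.

\emph{The server retreats.}
If $v\le A$, it is already at $x$.
Then $G'=t$, or there is an immediate alarm and $G'\le t+|x|<\ell$ by Lemma~\ref{lem:spoil}.
Both contradict $G'>\ell$.
Hence $A<v\le H$ and $Y_j=v$.
Without an alarm, $G'\le t+v$, which gives (a).

Suppose that an alarm occurs at time $t_x$.
The server is then at $\pi(u)$ with $u\ge A$ and $t_x+u=t+v$.
If Lemma~\ref{lem:home}~i) applies, we again get $G'\le t+v$ and (a).
Otherwise the plan is indirect and $u<p$.
Going home through $x$ shows $G'\le t+v+|x|$, and Lemma~\ref{lem:home}~ii) shows $G'\le t_x+\theta+|x|/2$.
Together with $\ell>t_x+|x|$, this proves the first three inequalities of (b).
Since $|x|\le\theta\le s_j$, we also have $\ell<G'\le2t\le2t_x$.
The last plan serves all requests and has length $\ell$.
By Lemma~\ref{lem:spoil}, it therefore picks up the spoiling request after time $t_x+|x|$.
Lemma~\ref{lem:lead}~ii) now gives $H'\le\ell-t_x-|x|/2\le g-|x|/2$.

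\emph{The server continues and there is an alarm.}
Here $t_e\ge t>s_j+H\ge\theta+3H$, and $h>0$ by Lemma~\ref{lem:spoil}.
If $u\ge L$, then $G'\le t_e+|e|<\ell$, which is impossible.
Thus Lemma~\ref{lem:home} applies and gives $G'\le t_e+\theta+B$.
Here we use $|e|\le\theta$ and, for an indirect plan, $|x|\le\theta$.
Hence $X\le B-h$.
The second expression for $B$ is at most $(L-\theta)/2=H$.
It follows that $\ell<G'\le t_e+\theta+H\le2t_e-2H$.
By Lemma~\ref{lem:spoil}, the last plan picks up the spoiling request after time $t_e+\theta$.
Lemma~\ref{lem:lead}~ii) gives $2H'\le(\theta+h)+h$, so (c) holds.

\emph{The server continues and there is no alarm.}
Since $G'>\ell\ge t$, we have $G'=s_j+L\le2s_j<2t-2H$.
Let $Q$ be the optimal schedule for all requests that is computed first in the last round.
Define $p_Q\ge t$, $z_Q$ and $A_Q$ with respect to the anchor $e$.

Suppose that $Q$ is indirect.
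Then $|e|>A_Q\ge2t-\ell$ by Observation~\ref{obs:plan}~iii).
The schedule replacing $Q$ has $A'\ge|e|$ if it is direct, and $A'\ge2p'-L'\ge2t-\ell$ if not.
Either way $G'-A'<\ell$, contradicting $X>0$.

So $Q$ is direct and $A'=A_Q$.
Apply Lemma~\ref{lem:lead}~iii), for the task of the interrupted round, to $Q$.
If $\tau>p_Q$, then $d(e,z_Q)\le2H+\ell-p_Q$.
This gives $A'\ge2t-2H-\ell>G'-\ell$, again a contradiction.
Hence $\tau\le p_Q$, so $d(e,z_Q)\le p_Q-\theta$ and $A'\ge\theta$.
We obtain $X\le s_j+2H-\ell=(2H-v)-g\le Y_j-g$, where the last step uses $v>H$.
This is (a).
\end{proof}

\begin{lemma}\label{lem:sure}
We always have $X+H'\le\ell/3$, and therefore $Z\le\max\{X,\ell/7\}$.
If $X>0$, then the second-to-last round satisfies $X\le\min\{H,\,t-s\}$.
\end{lemma}
\begin{proof}
If $X=0$, use $H'\le L'/3$.
This covers the case of a single round.
Otherwise apply Lemma~\ref{lem:types} to the second-to-last round, and note that $Y_j\le\min\{H,t-s\}$.

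In case (a), $X\le Y_j$, and \eqref{eq:height} gives $X+H'\le Y_j\le H\le\ell/3$.
In case (b), $X\le Y_j$ and $X+H'\le Y_j+|x|/2$, while $\ell>t+|x|\ge\theta+2H+Y_j+|x|\ge3Y_j+2|x|$.
In case (c), $X\le H<t-s$ and $X+H'\le H+\theta/2$, while $\ell>t_e+\theta>3H+2\theta$.
\end{proof}

Next we show that a server needs time to become late again after an interruption.

\begin{lemma}\label{lem:later}
Suppose that a round is interrupted at time $t$ and that the next round is not the last one.
Let $t^\circ\ge t$ be a release time with $\OPT(t^\circ)\ge t^\circ+\kappa$.
Then
\[
X\le\max\bigl\{(t^\circ-t)/2,\ \ell-t^\circ-\kappa\bigr\}\qquad\text{and}\qquad X+H'\le g.
\]
\end{lemma}
\begin{proof}
For $X=0$, this follows from \eqref{eq:height}.
Otherwise, let $t^-\ge t$ be the latest release time when the second-to-last round begins, and let $t^+$ be the next release time.
Lemmas~\ref{lem:sure} and~\ref{lem:lead}~ii) give
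\[
X\le\OPT(t^-)-t^-\qquad\text{and}\qquad X\le t^+-\OPT(t^-).
\]
If $t^+\le t^\circ$, adding these yields $2X\le t^\circ-t$.
Otherwise $t^-\ge t^\circ$, and $X\le\ell-\OPT(t^\circ)$.
Finally, $X\le t^+-t$ and $H'\le\ell-t^+$.
\end{proof}

We now reach the core of the proof: if one outcome of a coin is too expensive, the other compensates for it.

\begin{lemma}\label{lem:core}
Conditioned on any history up to the beginning of an interrupted round, $\mathbb E[Z]\le\ell/7$.
\end{lemma}
\begin{proof}
We use induction on the number of release times after the beginning of the round.
Let $V_j$ be the conditional expectation of $Z$ given outcome $j$.
Since the input is fixed, $j$ determines everything up to the next coin flip.
Call $j$ \emph{critical} if the next round is then the last one and $X>\ell/7$.
If $j$ is not critical, then $V_j\le\ell/7$, by induction or by Lemma~\ref{lem:sure}.
We may therefore assume that some outcome is critical.
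In particular, $t>s$.

\medskip\noindent\emph{Case 1: no request spoils $e$.}
Let $\kappa=|x|$ if the plan is indirect and $x$ is spoiled, and let $\kappa=0$ otherwise.
Put $y=g-\kappa$, which is nonnegative by Lemma~\ref{lem:spoil}, and $Y=\max\{Y_1,Y_2\}$.
Since $t\ge\theta+2H+Y$, $\kappa\le\theta$ and $Y\le H\le\theta$, we have
\begin{equation}\label{eq:t}
t\ge\kappa+3Y\qquad\text{and}\qquad t\ge4Y.
\end{equation}
Furthermore,
\begin{equation}\label{eq:mean}
mY_1+(1-m)Y_2\le t/7.
\end{equation}
Indeed, the left side is piecewise linear in $t$ and vanishes outside $(s,s+3H)$.
At its inner breakpoints $s+H$ and $s+2H$, it equals $mH\le(s+H)/7$ and $(1-m)H\le3H/7\le s/7$, respectively.

Define
\[
\gamma=\max\Bigl\{y,\frac{5g-t}{7}\Bigr\},\qquad
\varphi(\xi)=\max\Bigl\{\gamma,\ \xi-y,\ \frac{6\xi+3\kappa-\ell}{7}\Bigr\}.
\]
We claim that $V_j\le\varphi(Y_j)$.
Suppose that the next round is not the last one.
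Apply Lemma~\ref{lem:later}, with $t^\circ=t$ if $\kappa=0$, and otherwise with a time $t^\circ$ at which $x$ is spoiled.
As $t\le t^\circ\le\ell-\kappa$, we get $X\le y$ and $X+H'\le g$, so $Z\le\gamma$.
The same bound holds if the next round is the last one and $X=0$.
In the remaining situation, Lemma~\ref{lem:types} (a) or (b) applies.
It gives $X\le Y_j-y$ and $X+H'\le Y_j+\kappa/2$, which proves the claim.

Since some outcome is critical, $Y-y>\ell/7$, that is, $\kappa+8y<7Y-t$.
With \eqref{eq:t}, this yields $y<3t/32$ and
\[
10g\le7\kappa+3(\kappa+8y)<7(t-3Y)+3(7Y-t)=4t.
\]
Hence $\gamma<t/7<Y-y$.
Also $6Y+3\kappa\le2\ell$, because $\ell\ge t+\kappa\ge3Y+2\kappa$.
Thus $\varphi(Y)=Y-y$.
Moreover, $\varphi(0)=\gamma$, since $3\kappa-\ell\le6g-\ell=5g-t$.
Convexity of $\varphi$ and \eqref{eq:mean} give
\[
\mathbb E[Z]\le\gamma+(Y-y-\gamma)\,\frac{t}{7Y}.
\]
The right side is at most $\ell/7=(t+g)/7$ if and only if
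\begin{equation}\label{eq:goal}
\gamma\,(7Y-t)\le gY+yt.
\end{equation}
Since $0<7Y-t\le t$, this holds for $\gamma=y$.
For $\gamma=(5\kappa-t+5y)/7$, it suffices for the same reason to show $(5\kappa-t)(7Y-t)\le7\kappa Y$.
This is clear if $5\kappa\le t$.
Otherwise, by \eqref{eq:t},
\[
(5\kappa-t)(7Y-t)\le(4\kappa-3Y)(4Y-\kappa)=7\kappa Y-(2\kappa-3Y)^2-3Y^2\le7\kappa Y.
\]
This proves \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $e$ is spoiled, first at time $t_e$.}
By Lemma~\ref{lem:spoil}, $h=\ell-t_e-\theta>0$.
Hence $g>\theta\ge Y_j$, and case (a) of Lemma~\ref{lem:types} cannot occur.
In case (b), we have $X\le Y_j-\theta+|x|$ and $X\le\theta-|x|/2$, and so
\begin{equation}\label{eq:b}
X\le(Y_j+\theta)/3.
\end{equation}
As also $X\le Y_j$, we get $\ell>t+\theta\ge2\theta+3Y_j\ge7X$.
In case (c) with $B=\min\{\theta/2,H\}$, we have $\ell>2\theta+3H\ge7B$.
In case (c) with $j=2$ and $B=\min\{u-\theta,L-u\}$, we have $\ell>s+H+u+\theta\ge3\theta+3H+B\ge7B$.
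None of these outcomes is critical.

So outcome $1$ is critical and falls under (c), with $u=t_e-s$ and $B=\min\{u-\theta,L-u\}$.
We keep these values of $u$ and $B$ from now on.
We have $t>s+H$ and, by Lemma~\ref{lem:sure}, $V_1\le B-h\le H-h$.
Criticality gives
\[
7(B-h)>\ell=s+u+\theta+h\ge3\theta+2H+B+h,
\]
so $6B>3\theta+2H+8h$.
With $B\le H\le\theta$, we obtain $H>3\theta/4$, $h<\theta/8$ and $B>\theta/2+H/3$.
Using $\theta+B\le u\le\theta+2H-B$, we conclude that
\begin{equation}\label{eq:range}
\tfrac56\theta<u-H<\tfrac76\theta\qquad\text{and}\qquad \ell>\tfrac{21}{4}\theta+h.
\end{equation}
We claim that
\[
V_2\le C,\qquad\text{where}\quad C=\frac{u-H+\theta+5h}{3}>\frac{11}{18}\theta+\frac53h.
\]

First suppose that, for outcome $2$, the next round is the last one and $X>0$.
Then (b) or (c) holds, and the last anchor is $O$.
The last plan is therefore the same as for outcome $1$, so $6H'\le3\theta+6h<\ell$ and $Z=X$.
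In case (b), \eqref{eq:b} and $Y_2\le u-H$ give $X\le C$.
In case (c), $X\le\max\{\theta/2,\,u-H-\theta\}=\theta/2\le C$.

Otherwise, $X=0$ or Lemma~\ref{lem:later} applies with $t^\circ=t_e$ and $\kappa=\theta$.
Since $t_e-t<u-H$, we get $X\le\max\{(u-H)/2,\,h\}\le7\theta/12$.
Also $H'\le\theta+h$ by \eqref{eq:height}.
With \eqref{eq:range},
\[
Z\le\max\Bigl\{\frac{7}{12}\theta,\ \frac{17}{28}\theta+\frac57h\Bigr\}\le C,
\]
which proves the claim.
Finally, $mH\le(s+H)/7$ and $m\ge4/7$ give
\[
\mathbb E[Z]\le m(H-h)+(1-m)C\le\frac{s+H}{7}-\frac{4h}{7}+\frac{u-H+\theta+5h}{7}=\frac{\ell}{7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
If the first round is the last one, then $X=0$, and $Z\le\ell/7$ by Lemma~\ref{lem:sure}.
Otherwise Lemma~\ref{lem:core}, applied to the first round, gives $\mathbb E[Z]\le\ell/7$.
By \eqref{eq:final}, the expected completion time is at most $15\ell/7$.
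For every outcome of the coins, the server finishes by time $s'+H'+L'\le2\ell+X+H'\le7\ell/3$, by Lemma~\ref{lem:sure}.
\end{proof}

\subsection{Lower bound for the competitive ratio of \alg}

A small instance completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
The competitive ratio of \alg is at least $15/7$, even for TSP on the line.
\end{lemma}
\begin{proof}
Release requests at $-1$ and $1$ at time $1$.
There is a single round, with $\ell=L=s=3$, $\theta=H=1$ and $m=4/7$.
The expected completion time is $6+3/7=(15/7)\,\ell$.
\end{proof}

\section*{Disclosure of AI usage}
The results and the text of this paper were produced by an AI system.

\end{document}
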